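\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,hmargin=2.8cm,vmargin=3.2cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathscr{T}}
\DeclareMathOperator{\vol}{vol}

\title{Uniform Distribution of Kakutani Partitions via a Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Smilansky proved that the Kakutani sequences of partitions generated by an irreducible multiscale substitution scheme in $\R^d$ are uniformly distributed. We give a short, self-contained proof. Every limiting density of the partitions is a bounded harmonic function on the tree of tiles, and its value at a tile depends only on the type and volume of that tile. A maximum principle and a telescoping sum show that such a function is constant. The argument treats commensurable and incommensurable schemes together, and it uses no Perron--Frobenius theory, Tauberian or renewal theorem, or ergodic theory.
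\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{The Kakutani splitting procedure}

Given $\alpha\in(0,1)$, cut the unit interval into two pieces of lengths $\alpha$ and $1-\alpha$. Keep cutting in the same proportion, at each step cutting all the intervals that are currently the longest, and no others. It was shown in \cite{Kakutani} that the cuts spread out evenly.

\begin{thm*}[Kakutani]
Whatever the value of $\alpha$, the uniform probability measure on the endpoints present after $m$ steps converges weakly to Lebesgue measure on $[0,1]$ as $m\to\infty$.
\end{thm*}

Smilansky \cite{Smilansky} extended this result to substitutions in $\R^d$ with several tiles and several scales. The purpose of this note is to give an elementary proof of his theorem in its full generality. We first recall his setting.

\subsection{Tiles, substitution schemes and sequences of partitions}

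\begin{defn}
A \emph{tile} is a bounded measurable subset of $\R^d$ whose Lebesgue measure, written $\vol$, is positive, and whose boundary is a null set. A \emph{partition} of a tile $T$ is a finite family of tiles with pairwise disjoint interiors and with union $T$.
\end{defn}

Two members of a partition meet in a null set, so their volumes add up to $\vol T$.

\begin{defn}
A \emph{multiscale substitution scheme} consists of
\begin{enumerate}
\item labeled tiles $T_1,\dots,T_n$, the \emph{prototiles};
\item for each $j$, a finite list $\omega(T_j)$ of rescaled prototiles, each of volume less than $\vol T_j$;
\item a non-empty family of \emph{substitution rules}. A rule specifies, for each $j$, a partition of $T_j$ made of one isometric copy of each entry of $\omega(T_j)$.
\end{enumerate}
The image of $T_j$ under a similarity keeps its label and is called a tile of \emph{type} $j$. To \emph{substitute} it is to replace it by the image, under that similarity, of the partition of $T_j$ given by one of the rules. The new tiles are its \emph{children}, and it is their \emph{parent}. The scheme is \emph{irreducible} if repeated substitution of any prototile produces tiles of every type.
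\end{defn}

\begin{defn}
A \emph{Kakutani sequence of partitions} $\{\pi_m\}$ of $T_i$ starts with $\pi_0=\{T_i\}$. The partition $\pi_{m+1}$ is obtained by substituting all tiles of largest volume in $\pi_m$, where the rule may be chosen freely for each tile.
\end{defn}

\subsection{Uniform distribution}

\begin{defn}
A \emph{marking sequence} of $\{\pi_m\}$ is a choice, for every $m$, of distinct points $x_{m,P}\in P$, one for each $P\in\pi_m$. It is \emph{uniformly distributed} if
\begin{equation}\label{eq:ud}
\lim_{m\to\infty}\frac{1}{|\pi_m|}\sum_{P\in\pi_m}f(x_{m,P})=\frac{1}{\vol T_i}\int_{T_i}f(x)\,dx
\end{equation}
for every bounded continuous $f\colon T_i\to\R$. The sequence $\{\pi_m\}$ is \emph{uniformly distributed} if it has a uniformly distributed marking sequence.
\end{defn}

As in \cite{Smilansky}, this is weak convergence of the sampling measures; boundedness of $f$ is automatic when $T_i$ is compact. Marking sequences always exist, since almost every point of $T_i$ lies in just one tile of $\pi_m$.

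\begin{thm}[{\cite[Theorem 1.9]{Smilansky}}]\label{thm:main}
Every Kakutani sequence of partitions generated by an irreducible multiscale substitution scheme is uniformly distributed. Moreover, so is each of its marking sequences.
\end{thm}

The proof occupies Sections \ref{sec:tree}--\ref{sec:proof}. Apart from the bounded convergence theorem and the diagonal extraction of a subsequence, it uses no outside result.

\subsection{Background and related work}

The proof in \cite{Smilansky} has two cases, according to whether the logarithms of certain volume ratios are rationally related. In the commensurable case, the Kakutani sequence is embedded in a sequence generated by an auxiliary scheme with a single scale. That scheme is analyzed by Perron--Frobenius theory, separately for primitive and non-primitive matrices. The incommensurable case rests on the path counting theorem of \cite{KSS}, and through it on the Wiener--Ikehara theorem. This also yields explicit frequencies of the types in incommensurable schemes, which we do not recover. Pollicott and Sewell \cite{PS} treat a single interval, cut into possibly infinitely many pieces. They distinguish the same two cases, and apply the renewal theorems of Erd\H{o}s--Feller--Pollard and of Blackwell.

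Closest to our argument is Vol\v{c}i\v{c}'s proof \cite[Theorem 2.7]{Volcic} for a single interval cut into finitely many pieces, which generalizes that of Adler and Flatto \cite{AF}. We take the outline from there: the tiles of a partition have comparable volumes, so a limiting distribution has bounded density, and it gives equal mass to tiles of equal size. Vol\v{c}i\v{c} then concludes by means of the Radon--Nikodym theorem and the Hewitt--Savage zero--one law \cite{HS} for the independent digits of a random point. With several prototiles the digits are no longer independent.

We replace both of these tools by Theorem \ref{thm:liouville}, which is proved directly for any number of prototiles. It is a statement of Choquet--Deny type \cite{CD}; see \cite{LWC} for vector-valued versions and their use in renewal theory. The device in its proof, bringing a difference of two translates close to its supremum and then telescoping, is classical; see \cite[Chapter 1]{DY} and \cite[Chapter XI]{Feller}. The contribution of this note is to show that this device, applied on the tree of tiles, suffices for all of Theorem \ref{thm:main}, with no asymptotic formula for the number of tiles.

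\section{Examples}

The following two examples illustrate the argument and are not needed for it.

\begin{example}[$\alpha$-Kakutani]
Take the single prototile $I=[0,1]$ with $\omega(I)=(\alpha I,(1-\alpha)I)$. An interval reached by $a$ choices of the first piece and $b$ choices of the second has length $\alpha^a(1-\alpha)^b$, whatever the order of the choices. Intervals of equal length are cut at the same steps. A limiting density therefore has an average $H(a,b)$ over such an interval that depends only on $a$ and $b$, and
\[
H(a,b)=\alpha H(a+1,b)+(1-\alpha)H(a,b+1).
\]
Kakutani's theorem comes down to the fact that bounded solutions of this equation are constant.
\end{example}

\begin{example}[A reducible scheme]
This example is from \cite[Remark 2.2]{Volcic}. Let $T_1=[0,1]$ be cut at $2/5$ into two intervals of type $2$, and let an interval of type $2$ be cut into two halves of type $2$. From $\pi_1$ on, the proportion of intervals lying in $[0,2/5]$ alternates between $1/2$ and $1/3$, so uniform distribution fails. What is missing is a return to the type of the initial tile. This is our only use of irreducibility, in Lemma \ref{lem:max}(2).
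\end{example}

\section{Preliminaries and reduction to counting}\label{sec:tree}

From now on, fix an irreducible scheme and a Kakutani sequence $\{\pi_m\}$ of $R=T_i$. After dilating all prototiles by a common factor, we may assume $\vol R=1$.

\subsection{The tree of tiles}

The set $\TT=\bigcup_m\pi_m$ is a countable tree with root $R$. The \emph{descendants} of a tile are the tile itself, its children, their children, and so on. Let $t_m$ be the largest volume in $\pi_m$, and let $c\in(0,1)$ be the smallest of the finitely many ratios of the volume of a child to that of its parent.

\begin{lem}\label{lem:volumes}
The sequence $t_m$ decreases strictly to $0$, and
\begin{equation}\label{eq:comparable}
c\,t_m\le\vol P\le t_m\qquad(P\in\pi_m).
\end{equation}
Every tile of $\TT$ is eventually substituted. For $m\ge1$, the partition $\pi_m$ consists of those tiles of $\TT$ that have volume at most $t_m$ and a parent of volume greater than $t_m$.
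\end{lem}

\begin{proof}
Each step replaces every largest tile by at least two smaller ones, so $t_{m+1}<t_m$ and $|\pi_m|\ge m+1$. For $m\geq1$, the parent of $P\in\pi_m$ has volume $t_k$ for some $k<m$. This gives \eqref{eq:comparable}, which is trivial for $m=0$. Summing \eqref{eq:comparable} over $\pi_m$ gives $(m+1)\,c\,t_m\le1$, so $t_m\to0$.

Hence every $T\in\TT$ is substituted, and this happens in passing from $\pi_k$ to $\pi_{k+1}$, where $t_k=\vol T$. Thus $T$ has been substituted by stage $m$ exactly when $\vol T>t_m$. A tile other than $R$ belongs to $\pi_m$ exactly when its parent has been substituted by stage $m$ and it has not.
\end{proof}

\begin{lem}\label{lem:similar}
If $A,B\in\TT$ have the same type, there is a bijection from the descendants of $A$ to the descendants of $B$ that preserves types and the parent--child relation, and multiplies all volumes by $\vol B/\vol A$.
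\end{lem}

\begin{proof}
Whichever rule is used, the children of a tile of type $j$ are indexed by the entries of $\omega(T_j)$. The entry determines the type of the child and its share of the parent's volume. Match $A$ with $B$, and inductively match the children of matched tiles that have the same entry.
\end{proof}

\subsection{From counting to uniform distribution}

For $T\in\TT$, let $N_m(T)$ be the number of descendants of $T$ in $\pi_m$.

\begin{lem}\label{lem:counting}
If $N_m(T)/|\pi_m|\to\vol T$ for every $T\in\TT$, then every marking sequence of $\{\pi_m\}$ is uniformly distributed.
\end{lem}

\begin{proof}
Let $f$ be bounded and continuous on $R$, and fix $k$. For $m\ge k$, each tile of $\pi_m$ descends from exactly one tile of $\pi_k$, so
\[
\sum_{T\in\pi_k}\frac{N_m(T)}{|\pi_m|}\inf_Tf
\;\le\;\frac1{|\pi_m|}\sum_{P\in\pi_m}f(x_{m,P})
\;\le\;\sum_{T\in\pi_k}\frac{N_m(T)}{|\pi_m|}\sup_Tf .
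\]
As $m\to\infty$, the outer terms tend to $\sum_{T\in\pi_k}\vol T\cdot\inf_Tf$ and $\sum_{T\in\pi_k}\vol T\cdot\sup_Tf$. These are the integrals of two step functions. The tiles of $\pi_k$ are similar to finitely many bounded sets, so their diameters are $O(t_k^{1/d})$, and both step functions tend to $f$ almost everywhere as $k\to\infty$. By bounded convergence both integrals tend to $\int_Rf$, which gives \eqref{eq:ud}.
\end{proof}

\section{Harmonic functions on the tree of tiles}\label{sec:harmonic}

\begin{defn}
A function $g\colon\TT\to\R$ is \emph{harmonic} if for every $T\in\TT$
\begin{equation}\label{eq:harmonic}
g(T)\vol T=\sum_{S\text{ child of }T}g(S)\vol S .
\end{equation}
\end{defn}

Harmonic functions form a vector space that contains the constants. Recall that $i$ is the type of the root.

\begin{lem}[Maximum principle]\label{lem:max}
Let $g$ be bounded and harmonic, and put $M=\sup g$.
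\begin{enumerate}
\item If $S$ is a descendant of $T$, then
\[
M-g(S)\le\frac{\vol T}{\vol S}\,\bigl(M-g(T)\bigr).
\]
\item The supremum of $g$ over the tiles of type $i$ is also $M$.
\end{enumerate}
\end{lem}

\begin{proof}
The quantity $(M-g(T))\vol T$ is non-negative and equals the sum of its values at the children of $T$. It therefore cannot increase from parent to child, which proves (1).

The scheme is irreducible and has finitely many types, so by Lemma \ref{lem:similar} there is $\kappa>0$ such that every tile $T$ has a descendant $S$ of type $i$ with $\vol S\ge\kappa\vol T$. By (1), $M-g(S)\le(M-g(T))/\kappa$. Letting $g(T)$ approach $M$ proves (2).
\end{proof}

\begin{thm}\label{thm:liouville}
Let $h$ be a bounded harmonic function on $\TT$ whose value at a tile depends only on the type and volume of that tile. Then $h$ is constant.
\end{thm}

\begin{proof}
Fix a tile $U$ of type $i$ and put $r=\vol U\le1$. We claim that $h(U)\le h(R)$.

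Let $T\mapsto T'$ be the bijection of Lemma \ref{lem:similar} from $\TT$ to the descendants of $U$. It preserves types, multiplies volumes by $r$, and sends $R$ to $U$. The function
\[
g(T)=h(T')-h(T)
\]
is then bounded and harmonic. Put $M=\sup g$, and let $K$ be a positive integer. By Lemma \ref{lem:max}(2) there is a tile $S_0$ of type $i$ with $M-g(S_0)\le r^K/K$. Define $S_1,\dots,S_K$ inductively, letting $S_{k+1}$ be the descendant of $S_k$ that corresponds to $U$ when Lemma \ref{lem:similar} is applied to $R$ and $S_k$. Thus $S_k$ has type $i$ and volume $r^k\vol S_0$, and Lemma \ref{lem:max}(1) gives
\[
g(S_k)\ge M-1/K\qquad(0\le k<K).
\]
The tiles $S_k'$ and $S_{k+1}$ have the same type and the same volume, so $g(S_k)=h(S_{k+1})-h(S_k)$. Summing over $k$,
\[
KM-1\le h(S_K)-h(S_0)\le2\sup|h| .
\]
Since $K$ is arbitrary, $M\le0$. In particular $h(U)-h(R)=g(R)\le0$, as claimed.

The claim holds for every tile $U$ of type $i$, so Lemma \ref{lem:max}(2), now applied to $h$, shows that $\sup h=h(R)$. Lemma \ref{lem:max}(1) with $T=R$ then gives $h(S)=h(R)$ for all $S\in\TT$.
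\end{proof}

\section{Kakutani sequences generated by irreducible schemes}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put
\[
h_m(T)=\frac{N_m(T)}{|\pi_m|\vol T}\qquad(T\in\TT).
\]
By Lemma \ref{lem:counting} it suffices to show that $h_m(T)\to1$ for every $T$. Clearly $h_m(R)=1$. By \eqref{eq:comparable} we have $N_m(T)\le\vol T/(c\,t_m)$ and $|\pi_m|\ge1/t_m$, so
\[
0\le h_m\le1/c .
\]

For a fixed $T$ and all large $m$ we have $t_m<\vol T$. Then $T\notin\pi_m$, so $N_m(T)$ is the sum of $N_m(S)$ over the children $S$ of $T$; that is, $h_m$ satisfies \eqref{eq:harmonic} at $T$. Moreover, by Lemma \ref{lem:volumes}, $N_m(T)$ is then the number of descendants of $T$ that have volume at most $t_m$ and a parent of volume greater than $t_m$. By Lemma \ref{lem:similar}, this number is the same for all tiles with the type and volume of $T$.

Consequently, any pointwise limit $h$ of a subsequence of $\{h_m\}$ is bounded and harmonic, depends only on type and volume, and satisfies $h(R)=1$. By Theorem \ref{thm:liouville}, $h\equiv1$. Since $\TT$ is countable and the $h_m$ are uniformly bounded, every subsequence of $\{h_m\}$ has a further subsequence that converges pointwise. Hence $h_m(T)\to1$ for every $T\in\TT$.
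\end{proof}

\begin{rem}
The same proof gives \cite[Theorem 1.16]{Smilansky} on generation sequences. There all entries of the lists $\omega(T_j)$ are prototiles rescaled by one factor $\alpha\in(0,1)$, and $\pi_{m+1}$ is obtained by substituting \emph{every} tile of $\pi_m$. A tile of type $j$ in $\pi_m$ then has volume $\alpha^{md}\vol T_j$. So $t_m\to0$, and \eqref{eq:comparable} holds with $c$ replaced by $\min_j\vol T_j/\max_j\vol T_j$. The type and volume of $T$ determine its generation, and hence also $N_m(T)$. These facts take the place of Lemma \ref{lem:volumes}, and nothing else changes.
\end{rem}

\end{document}
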